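\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\tT}{\mathcal{T}}
\newcommand{\tS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\w}{\omega}
\newcommand{\x}{\times}
\newcommand{\der}{\partial}
\newcommand{\pp}[1]{\langle#1\rangle}
\DeclareMathOperator{\Df}{Def}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\id}{id}

\newcommand{\newthm}[2]{\newtheorem{#1}[subsubsection]{#2}}
\newthm{theorem}{Theorem}
\newthm{cor}{Corollary}
\newthm{prop}{Proposition}
\newthm{lemma}{Lemma}
\newthm{fact}{Fact}
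\theoremstyle{remark}
\newthm{remark}{Remark}
\newthm{example}{Example}
\theoremstyle{definition}
\newthm{defn}{Definition}
\newthm{construction}{Construction}

\title{Internal covers in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C40, 03G30, 18N60}

\begin{document}

\begin{abstract}
  We show that every definable \(n\)-groupoid, \(1\le n\le\infty\), is the
  binding groupoid of a first-order expansion in which the base theory is
  stably embedded. It is recovered from the expansion alone, over any set of
  parameters. We prove a converse for covers whose internality is witnessed by
  an internal groupoid in a suitable sense, and show that without such a
  hypothesis the converse fails already for \(n=2\).
\end{abstract}

\maketitle

\section{Introduction}
A definable set is \emph{internal} to a stably embedded part of a theory if it
can be coded there once some parameters have been chosen. The freedom in this
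choice is measured by the binding group, which goes back to Zil'ber
(\cite{zilber}) and Poizat (\cite{poizat}). Hrushovski showed in~\cite{GGII}
that the base theory \(\tT\) keeps a complete record of the situation: its
internal covers correspond to its definable groupoids. The groupoid of a cover
\(\tT^*\) can be described as the category of interpretations of \(\tT^*\) back
in \(\tT\).

Kamensky (\cite{K}) began to extend this correspondence to higher groupoids. To
a definable \(2\)-groupoid \(G\) he attaches an expansion of \(\tT\), together
with a distinguished collection \(\Gamma\) of \(1\)-groupoids definable in it.
His main theorem (\cite[Theorem~3.3.9]{K}) states that this pair is a
\(2\)-internal cover, and that over a model \(M\) its \(2\)-groupoid of
interpretations is equivalent to \(G(M)\). The theorem is thus confined to
dimension \(2\) and to models, and it uses the extra datum \(\Gamma\), which is
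itself built from \(G\). Higher dimensions and a description by local systems
are left as questions in~\cite[\S3.4]{K}, where an extension to
\(\infty\)-groupoids is considered unlikely. The converse is only sketched.

Our construction comes from the path fibration. Up to homotopy, a point of a Kan
complex \(G\) is the same as a fibration \(U\to G\) with \(U\) contractible. We
let \(\tT_G\) be the theory of a \emph{generic} such fibration, in which every
simplex has infinitely many homotopic copies. Interpretations of \(\tT_G\) have
many non-invertible elementary maps between them, and these maps turn out to
carry all the higher homotopy of \(G\).

The main result is Theorem~\ref{thm:main}. It applies to every definable
\(n\)-groupoid \(G\), including \(n=\infty\). It says first that \(\tT\) is
stably embedded in \(\tT_G\), also in all the higher senses, and that the
internal groupoids of \(\tT_G\) are exactly the definable local systems on
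\(G\). So no collection \(\Gamma\) has to be specified. It then computes the
higher groupoid of interpretations of these internal groupoids in any theory
\(\tS\) over \(\tT\). The answer is the space \(G\pp{\tS}\) of points of the
stack presented by \(G\), which is \(G(M)\) when \(\tS=\tT_M\) for a model
\(M\). Finally, if \(\tS\) has an infinite definable set, no higher categories
are needed to recover \(G\). If \(I(\tS)\) is the ordinary category of
interpretations of \(\tT_G\) in \(\tS\) over \(\tT\), with elementary maps, then
its classifying space satisfies
\[
  |I(\tS)|\simeq G\pp{\tS},\qquad\text{and in particular}\qquad
  |I(\tT_M)|\simeq G(M).
\]
Our theory \(\tT_G\) differs from the one in~\cite{K}. Some change is necessary,
since for \(n=2\) the axioms given there do not imply that \(\tT\) is stably
embedded (Example~\ref{ex:notstable}).

One would next like every higher internal cover to come from a definable
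groupoid. This is false: Theorem~\ref{thm:counter} gives an expansion which is
stable in all dimensions and interpretable in the base, with an internal
\(1\)-groupoid that is not a local system on any definable groupoid. We prove two
substitutes. If the parameters witnessing internality range over a suitable
internal groupoid, which we call a frame, the converse holds for all \(n\), and
yields an equivalence of \(\infty\)-categories (Corollary~\ref{cor:equiv}).
Without a frame, and for finite \(n\), it holds with a definable simplicial set
that need not satisfy the Kan condition (Proposition~\ref{prp:presented}).

The correspondence of~\cite{GGII} has been extended in other ways in~\cite{HM}
and~\cite{wang}. When \(G\) is an Eilenberg--Mac~Lane complex on a finite group,
\(\tT_G\) is close in spirit to the polygroupoids of~\cite{GKK}. Classifying
spaces of categories of models were studied by Campion, Cousins and Ye
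(\cite{CCY}), and our counterexample exploits the phenomenon, found by Campion
and Ye (\cite{CY}), that this space has non-trivial \(\pi_2\) for dense cyclic
orders. The \(\infty\)-topos of a theory is also used in~\cite{haine}
and~\cite{MY}. On the homotopical side, recovering a space from its local systems
is the subject of higher Galois theory (see~\cite{hoyois}), and we rely on the
cocycle methods of Brown and Jardine (\cite{brown},~\cite{jardine}). The idea that
a generic infinite-to-one cover is acyclic appears, for ordinary topoi, in work
of Butz and Moerdijk (\cite{BM}).

\subsection{Structure of the paper}
Section~\ref{sec:review} sets up the homotopy theory of definable Kan complexes.
Its results are variants of standard facts, and we give proofs where definability
has to be tracked. In Section~\ref{sec:cover} we define \(\tT_G\), describe its
types, and prove the main theorem. Section~\ref{sec:converse} deals with the
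converse, and ends with some questions.

\subsection{Conventions and terminology}
Theories are many-sorted and possibly incomplete, and languages may be infinite.
We include imaginaries and finite disjoint unions among the definable sets, and
write \(\Df(\tT)\) for the category of sets definable without parameters. A
property of a definable object, such as being non-empty, infinite or a Kan
fibration, is said to hold if it holds in every model. We write \(\tT_A\) for
\(\tT\) with a set of parameters \(A\) named. For a definable set \(Y\), we write
\(\tT_Y\) for \(\tT\) with a new constant in \(Y\), so that
\(\Df(\tT_Y)=\Df(\tT)_{/Y}\).

Interpretations, and maps between them, are as in~\cite[\S1.2]{K}. In particular,
a map of interpretations is a definable elementary embedding. A \emph{theory over
\(\tT\)} is a theory \(\tS\) with an interpretation \(j:\tT\to\tS\), and we often
omit \(j\) from the notation. If \(M^*\) is a model of an expansion of \(\tT\),
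its reduct to \(\tT\) is denoted by \(M\).

A \emph{definable simplicial set} is a simplicial object of \(\Df(\tT)\). An
\emph{\(n\)-groupoid} is a Kan complex whose homotopy groups vanish above degree
\(n\). This includes the \(n\)-groupoids of~\cite{K}. Throughout,
\(1\le n\le\infty\) and \(\infty-1=\infty\), and ``groupoid'' alone means
\(\infty\)-groupoid. References to~\cite{K} use the numbering of the arXiv
version.

\section{A review of definable homotopy theory}\label{sec:review}

\subsection{Sheaves on a theory}
Let \(\Sh(\tT)\) be the hypercomplete \(\infty\)-topos of sheaves on
\(\Df(\tT)\), for the topology of finite jointly surjective families. It is
obtained from simplicial sheaves of sets by inverting the stalkwise weak
equivalences (\cite[\S6.5.2]{HTT},~\cite{jardine}). Here stalks are taken at
models of \(\tT\), of which there are enough by the completeness theorem
(\cite{MR}). A simplicial sheaf \(H\) presents the colimit \(|H|\) of the
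\(H_k\), which can be computed using face maps only (\cite[6.5.3.7]{HTT}). Every
object has a stalkwise Kan presentation.

We write \(F(M)\) for the stalk of \(F\) at \(M\). It is functorial for
elementary embeddings. A \emph{surjection} is an effective epimorphism, and a
\emph{cover} is a jointly surjective family. Equivalences and surjections are
detected on stalks. We call a functor between \(\infty\)-topoi \emph{geometric}
if it preserves colimits and finite limits. Stalk functors are geometric, and so
is the functor \(j^*:\Sh(\tT)\to\Sh(\tS)\) induced by an interpretation \(j\). We
have \(\Sh(\tT_Y)=\Sh(\tT)_{/Y}\).

\begin{fact}\label{fact}
  \leavevmode
  \begin{enumerate}
    \item\label{f:descent} (\cite[6.1.3.9, 6.1.0.6]{HTT}) In an \(\infty\)-topos
      \(\cX\), the assignment \(Z\mapsto\cX_{/Z}\) takes colimits to limits.
      Every groupoid object \(H_\bullet\) is the \v{C}ech nerve of the map from
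      \(H_0\) to its colimit.
    \item\label{f:slice} (\cite[6.3.5.5, 6.3.5.6]{HTT}) Let \(j^*:\cX\to\cY\) be
      geometric, and let \(G\in\cX\). The space of geometric functors
      \(\cX_{/G}\to\cY\) extending \(j^*\) is \(\Map(1,j^*G)\). A point \(y\)
      corresponds to the functor \(y^*F=1\x_{j^*G}j^*F\).
    \item\label{f:verdier} (Verdier's theorem; \cite{brown},
      \cite[Chapter~6]{jardine}) If \(H\) and \(F\) are stalkwise Kan simplicial
      sheaves, every map \(|H|\to|F|\) is represented by a span
      \(H\leftarrow W\to F\) whose left leg is a stalkwise trivial fibration.
    \item\label{f:fibrant} (\cite[\S7.5]{cisinski}, \cite[Theorem~3.61]{NSS})
      Let \(\cK\) be a category of fibrant objects, and \(L\cK\) its
      \(\infty\)-categorical localisation. Then \(L\cK\) has finite limits,
      computed by the final object and by pullbacks along fibrations. The space
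      \(\Map_{L\cK}(1,G)\) is the classifying space of the category of maps
      \(W\to G\) such that \(W\to1\) is a weak equivalence.
  \end{enumerate}
\end{fact}

\subsection{Definable groupoids}
Let \(\D(\tT)\subseteq\Sh(\tT)\) be the full subcategory of objects presented by
definable Kan complexes. We call these objects \emph{definable}, and usually
write \(G\) for \(|G|\). The \((n-1)\)-truncated ones form \(\D_{<n}(\tT)\). Thus
\(\D_{<1}=\Df\) and \(\D_{<\infty}=\D\).

For a simplicial sheaf \(V\), put \(\der_kV=\Hom(\der\Delta^k,V)\), so that
\(\der_0V=1\). To \emph{attach} a sheaf of sets \(Z\to\der_kV\) to \(V\) is to
glue \(Z\x\Delta^k\) along \(Z\x\der\Delta^k\). This adds finitely many copies of
\(Z\) in each degree, and none in degrees below \(k\). Hence, if we start with a
definable simplicial set and attach one definable set for each of
\(k=0,1,2,\dots\), the result is definable.

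\begin{lemma}\label{lem:span}
  If \(H\) is definable in Fact~\ref{fact}(\ref{f:verdier}), then \(W\) may be
  taken definable. The category \(\D(\tT)\) is closed under finite limits.
\end{lemma}
\begin{proof}
  We build a definable \(V\to W\) such that \(V\to H\) is a trivial fibration,
  starting from the empty set. At stage \(k\), the sheaf
  \(\der_kV\x_{\der_kW}W_k\) surjects onto the definable set
  \(\der_kV\x_{\der_kH}H_k\). Some definable set \(Z\) mapping to the former
  still surjects onto the latter, and we attach \(Z\).

  It follows that a diagram \(A\to C\leftarrow B\) in \(\D(\tT)\) can be
  represented by definable simplicial maps. Its limit is then presented by
  \(A\x_CC^{\Delta^1}\x_CB\).
\end{proof}

Call a sheaf \emph{bounded} if some definable set surjects onto it. Equivalently,
each of its covers has a finite subcover. Definable groupoids are bounded.

\begin{lemma}\label{lem:criterion}
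  An object \(F\in\Sh(\tT)\) is definable if and only if, for every \(k\ge0\) and
  every map \(Y\to F^{\der\Delta^k}\) from a definable set, the sheaf
  \(Y\x_{F^{\der\Delta^k}}F\) is bounded.
\end{lemma}
\begin{proof}
  Necessity follows from Lemma~\ref{lem:span}. For sufficiency, fix a stalkwise
  Kan presentation of \(F\). We again build \(V\to F\) from the empty set. At
  stage \(k\), let \(Y=\der_kV\). The sheaf of sets \(Y\x_{\der_kF}F_k\) surjects
  onto the bounded sheaf \(Y\x_{F^{\der\Delta^k}}F\). Choose a definable set
  mapping to the former and surjecting onto the latter, and attach it.

  On each stalk, the result has the following property. If the image of a map
  \(b:\der\Delta^k\to V\) is filled by a simplex \(\sigma\) of \(F\), then \(b\)
  has a filler whose image is homotopic to \(\sigma\) relative to the boundary.
  Now take a horn in \(V\), and fill it in \(F\). By the property, we may supply
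  its missing face in \(V\), with the correct image up to homotopy. The resulting
  boundary still has a filler in \(F\), hence in \(V\). So \(V\) is Kan, and the
  property then says that \(V\to F\) is a weak equivalence.
\end{proof}

\begin{cor}\label{cor:definable}
  \leavevmode
  \begin{enumerate}
    \item\label{c:reflect} Let \(G\in\D(\tT)\) and \(B\in\D(\tS)\), and let
      \(\phi:\Sh(\tT)_{/G}\to\Sh(\tS)_{/B}\) be a conservative geometric functor
      preserving definable objects. If \(\phi(F)\) is definable, so is \(F\).
      This applies in particular to pullback along a surjection in \(\D(\tT)\).
    \item\label{c:quotient} If \(Z\to F\) is a surjection, and \(Z\) and
      \(Z\x_FZ\) are definable, then so is \(F\).
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) The functor \(\phi\) preserves and reflects covers, so it reflects
  boundedness. Given \(Y\to F^{\der\Delta^k}\), put
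  \[
    Y'=Y\x_{G^{\der\Delta^k}}G,\qquad C=F^{\der\Delta^k}\x_{G^{\der\Delta^k}}G .
  \]
  Then \(Y'\) is definable, \(C\) is a finite limit of copies of \(F\) in
  \(\Sh(\tT)_{/G}\), and \(Y\x_{F^{\der\Delta^k}}F=Y'\x_CF\). So \(\phi\) takes
  this object to a definable one, and therefore it is bounded.

  (2) Call a map \(E\to E'\) good if for every definable set \(Y\to E'\) there is
  a surjection of definable sets \(Y'\to Y\) with \(Y'\x_{E'}E\) definable. The
  map \(F\to F\x F\) is good, because \(Y\to F\x F\) lifts to \(Z\x Z\) on a
  cover. The diagonal of a good map is good, by Lemma~\ref{lem:span}. Hence
  \(F\to F^{\der\Delta^k}\) is good for all \(k\ge1\). Since \(F\) is also
  bounded, Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Points and cocycles}
For a definable groupoid \(G\) of \(\tT\) and a theory \(\tS\) over \(\tT\), the
space of \emph{\(\tS\)-points} of \(G\) is
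\[
  G\pp{\tS}=\Map_{\Sh(\tS)}(1,G).
\]
For example, if \(G\) is the nerve of a definable group, then \(G\pp{\tT_A}\) is
the groupoid of its \(A\)-definable torsors. Let \(\Cyc(\tS,G)\) be the ordinary
category of \(\tS\)-definable maps \(W\to G\), where \(W\) is a contractible Kan
complex.

\begin{prop}\label{prp:points}
  The map \(|\Cyc(\tS,G)|\to G\pp{\tS}\), taking \(W\) to the point
  \(1\simeq|W|\to|G|\), is an equivalence. For a model \(M\), the stalk map
  \(G\pp{\tT_M}\to G(M)\) is an equivalence.
\end{prop}
\begin{proof}
  The definable Kan complexes of \(\tS\) form a category of fibrant objects
  \(\cK\): pullbacks and path objects are definable, and the axioms are checked
  in models. By Fact~\ref{fact}(\ref{f:fibrant}), the classifying space of
  \(\Cyc(\tS,G)\) is \(\Phi(G)=\Map_{L\cK}(1,G)\), and \(L\cK\to\Sh(\tS)\)
  preserves finite limits.

  Let \(\Phi\to\Psi\) be a map to another space-valued functor on \(L\cK\) that
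  preserves finite limits, and suppose it is surjective on \(\pi_0\) at every
  object. For two points of \(\Phi(G)\), the induced map on the spaces of paths
  between them is the value of \(\Phi\to\Psi\) at \(1\x_G1\). So the map is
  surjective on \(\pi_0\) of all iterated path spaces, and is an equivalence.

  This applies to \(\Psi(G)=G\pp{\tS}\), by Lemma~\ref{lem:span}. When
  \(\tS=\tT_M\) it also applies to \(\Psi(G)=G(M)\), since every vertex of
  \(G(M)\) is then definable.
\end{proof}

\subsection{Local systems}
Let \(G\) be a definable \(n\)-groupoid. We denote by \(\Loc_n(G)\) the full
subcategory of \(\Sh(\tT)_{/G}\) consisting of the maps \(F\to G\) with \(F\)
definable and with \((n-1)\)-truncated fibres. These are the \emph{local systems}
of \((n-1)\)-groupoids on \(G\). Constant systems give a functor from
\(\D_{<n}(\tT)=\Loc_n(1)\) to \(\Loc_n(G)\). We call a functor \emph{exact} if it
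preserves finite limits and finite covers. The next statement plays the part of
the Yoneda argument in~\cite{K}.

\begin{prop}\label{prp:yoneda}
  Let \(j^*:\Sh(\tT)\to\cY\) be a geometric functor to a hypercomplete
  \(\infty\)-topos. Then \(y\mapsto y^*\) is an equivalence from
  \(\Map(1,j^*G)\) to the space of exact functors \(\Loc_n(G)\to\cY\) equipped
  with an identification with \(j^*\) on \(\D_{<n}(\tT)\).
\end{prop}
\begin{proof}
  We show that restriction identifies geometric functors
  \(\Sh(\tT)_{/G}\to\cY\) with exact functors on \(\cC=\Loc_n(G)\). Applying this
  both to \(G\) and to \(1\) reduces the proposition to
  Fact~\ref{fact}(\ref{f:slice}).

  The category \(\cC\) is closed under finite limits. Since \(G\) is
  \(n\)-truncated, \(\cC\) contains all definable sets over \(G\), so it is dense
  in \(\Sh(\tT)_{/G}\). Hence the inclusion extends to a localisation
  \(L:\cP(\cC)\to\Sh(\tT)_{/G}\) of the \(\infty\)-category of presheaves, and
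  restriction is fully faithful. An exact functor \(\w\) extends to a colimit
  preserving functor \(\bar\w:\cP(\cC)\to\cY\). Both \(L\) and \(\bar\w\)
  preserve finite limits, since their restrictions to \(\cC\) do
  (\cite[6.1.5.2]{HTT}). It remains to see that \(\bar\w\) inverts every map
  \(u\) inverted by \(L\).

  In a hypercomplete \(\infty\)-topos, a map is invertible exactly when it and
  all its iterated diagonals are surjective. So it suffices to show that
  \(\bar\w(u)\) is surjective whenever \(L(u)\) is. By pulling back, we may
  assume that the target of \(u\) is an object \(F\) of \(\cC\). Cover the source
  by objects of \(\cC\). These cover \(F\) in \(\Sh(\tT)_{/G}\), finitely many of
  them suffice because \(F\) is bounded, and \(\w\) preserves this finite cover.
\end{proof}

\section{Generic covers}\label{sec:cover}

\subsection{Higher stability and internality}
The following notions depend only on the expansion.

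\begin{defn}
  Let \(i:\tT\to\tT^*\) be an expansion.
  \begin{enumerate}
    \item It is \emph{\(n\)-stable} if the functor
      \(\D_{<n}(\tT_M)\to\D_{<n}(\tT^*_{M^*})\) is fully faithful for every model
      \(M^*\) of \(\tT^*\).
    \item A groupoid \(X\in\D(\tT^*)\) is \emph{internal} if, for every \(M^*\),
      its image in \(\D(\tT^*_{M^*})\) is equivalent to a groupoid coming from
      \(\D(\tT_M)\). The internal \((n-1)\)-groupoids form a full subcategory
      \(\Gamma_n(\tT^*)\).
    \item A sheaf \(X\in\Sh(\tT^*)\) is \emph{rigid} if \(X(M^*)\to X(N^*)\) is
      an equivalence for every elementary extension \(M^*\preceq N^*\) with
      \(M=N\).
  \end{enumerate}
\end{defn}

For \(n=1\), the first two notions are stable embeddedness and the usual
internality. Sheaves coming from \(\tT\) are rigid. So are internal groupoids, as
one sees by viewing \(M^*\) and \(N^*\) as models of \(\tT^*_{M^*}\). In an
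\(n\)-stable expansion, \(\Gamma_n(\tT^*)\) is closed under finite limits.

\begin{defn}\label{def:I}
  Let \(j:\tT\to\tS\) be a theory over \(\tT\). We denote by
  \(I(\tS)=I_{\tT^*/\tT}(\tS)\) the ordinary category of interpretations of
  \(\tT^*\) in \(\tS\) over \(\tT\), and all maps over \(\tT\) between them.

  Let \(\Gamma\subseteq\D_{<n}(\tT^*)\) be a full subcategory, closed under
  finite limits and containing the image of \(\D_{<n}(\tT)\). A \emph{lax
  interpretation} of \(\Gamma\) in \(\tS\) is an exact functor
  \(\Gamma\to\D(\tS)\), with an identification with \(j^*\) on \(\D_{<n}(\tT)\).
  When \(\tT^*\) is \(n\)-stable, \(I^n(\tS)\) denotes the space of lax
  interpretations of \(\Gamma_n(\tT^*)\) in \(\tS\).
\end{defn}

A notion of this kind is suggested in~\cite[\S3.4.2]{K}. Each interpretation
induces a lax one. By rigidity, each map of interpretations induces an
equivalence of lax ones. We thus have a map \(|I(\tS)|\to I^n(\tS)\).

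\begin{remark}\label{rmk:autostable}
  The interpretations in~\cite{K} are required to be \(2\)-stable, that is, to
  preserve the groupoids of maps between members of \(\Gamma\). For internal
  \((n-1)\)-groupoids of an \(n\)-stable expansion, this is automatic. Indeed,
  let \(\w:\tT^*\to\tT_A\) be an interpretation over \(\tT\), let
  \(M\supseteq A\) be a model, and let \(M^*\) be the model that \(\w\) defines
  in \(M\). Then \(\w\) induces a left inverse of the fully faithful functor
  \(\D_{<n}(\tT_M)\to\D_{<n}(\tT^*_{M^*})\). It is therefore fully faithful on
  the essential image, which contains the internal \((n-1)\)-groupoids.
\end{remark}

\subsection{The generic path fibration}
The expansion in~\cite[Definition~3.3.1]{K} describes a \(2\)-groupoid \(G^*\)
with one new object \(*\), containing \(G\) as a full and weakly equivalent
subgroupoid. These axioms leave the number of edges at \(*\) undetermined, which
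has the following effect.

\begin{example}\label{ex:notstable}
  Let \(\tT\) be the theory of an infinite set \(M\), let \(G_k=M^{k+1}\), and
  let \(B\subseteq M\) be any subset. Consider the reflexive graph on
  \(M\cup\{*\}\) with two edges from \(*\) to each element of \(B\), and one edge
  for every other ordered pair. Its \(1\)-coskeleton \(G^*\) is a contractible
  Kan complex in which horns of dimension at least \(3\) have unique fillers. So
  \(G^*\) satisfies the axioms above. Since \(B\) is definable in this model,
  \(\tT\) is not stably embedded.
\end{example}

We avoid this by making all such multiplicities infinite. Given a simplicial map
\(f:U\to G\), say that two \(k\)-simplices of \(U\) are \emph{twins} if they are
joined by a homotopy \(h:\Delta^k\x\Delta^1\to U\) such that both \(f\circ h\) and
the restriction of \(h\) to \(\der\Delta^k\x\Delta^1\) are stationary.

\begin{defn}\label{def:tg}
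  Let \(G\) be a definable Kan complex in \(\tT\). The theory \(\tT_G\) expands
  \(\tT\) by a simplicial set \(U\), with one sort \(U_k\) for each \(k\ge0\),
  and a simplicial map \(f:U\to G\). Its axioms are:
  \begin{enumerate}
    \item\label{a:contr} Every map \(\der\Delta^k\to U\), \(k\ge0\), extends to
      \(\Delta^k\). That is, \(U\) is a contractible Kan complex.
    \item\label{a:fib} The map \(f\) is a Kan fibration.
    \item\label{a:twins} Every simplex of \(U\) has infinitely many twins.
  \end{enumerate}
  The point \(x\in G\pp{\tT_G}\) determined by \(f\) is called the \emph{generic
  point}.
\end{defn}

A simplicial set is \emph{finite} if it has finitely many non-degenerate
simplices. We regard a map out of it as the finite tuple of its values on them.

\begin{lemma}\label{lem:extension}
  Let \((M,U)\) be a model of \(\tT_G\).
  \begin{enumerate}
    \item Every finite simplicial subset \(K\subseteq U\) is contained in a finite
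      weakly contractible one.
    \item Let \(K\subseteq L\) be finite and weakly contractible, \(e:K\to U\) an
      embedding, and \(g:L\to G(M)\) an extension of \(fe\). Then \(e\) extends to
      an embedding \(L\to U\) lifting \(g\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  A simplicial map is injective if it takes distinct non-degenerate simplices to
  distinct non-degenerate simplices. Only finitely many degenerate simplices have
  a given boundary. So by axiom~\eqref{a:twins}, every simplex has a
  non-degenerate twin outside any given finite set.

  (1) Extend the inclusion of \(K\) to its cone, one simplex at a time in order
  of dimension. Axiom~\eqref{a:contr} provides a filler at each step, and we
  replace it by a non-degenerate twin that has not been used.

  (2) The inclusion \(K\subseteq L\) is a trivial cofibration, so \(e\) extends to
  a lift \(\ell\) of \(g\). Suppose that \(\ell\) is injective on some \(K'\) with
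  \(K\subseteq K'\subsetneq L\), and let \(\sigma\) be a simplex of least
  dimension outside \(K'\). Choose a non-degenerate twin \(\tau\) of
  \(\ell(\sigma)\) outside \(\ell(K')\). The homotopy between them, together with
  the stationary homotopy on \(K'\), is a homotopy over \(G\) defined on
  \(K'\cup\sigma\). Since \(f\) is a fibration, it extends to a homotopy over
  \(G\) on \(L\), starting at \(\ell\). Its other end is a lift of \(g\) which
  extends \(e\) and is injective on \(K'\cup\sigma\). We conclude by induction.
\end{proof}

\begin{prop}\label{prp:types}
  Let \((M,U)\) and \((M',U')\) be models of \(\tT_G\). Let \(K\) be finite and
  weakly contractible, let \(e:K\to U\) and \(e':K\to U'\) be embeddings, and let
  \(b\in M\) and \(b'\in M'\) be finite tuples. If \((fe,b)\) and \((fe',b')\)
  have the same type in \(\tT\), then \((e,b)\) and \((e',b')\) have the same type
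  in \(\tT_G\).

  In particular, an embedding of models of \(\tT_G\) is elementary as soon as it
  is elementary on the sorts of \(\tT\).
\end{prop}
\begin{proof}
  We may assume both models are \(\aleph_0\)-saturated. The correspondences
  \((e,b)\mapsto(e',b')\) as in the statement preserve atomic formulas, and we
  claim they form a back-and-forth system. Elements of \(M\) can be added by
  saturation. To add a simplex \(u\) of \(U\), choose a finite weakly contractible
  \(L\subseteq U\) containing \(e(K)\) and \(u\). By saturation, \(fe'\) extends
  to a map \(g:L\to G(M')\) such that \((g,b')\) has the same type in \(\tT\) as
  \((f|_L,b)\). By Lemma~\ref{lem:extension}, \(e'\) extends to an embedding of
  \(L\) lifting \(g\), as required.

  The last assertion follows, since every finite tuple from \(U\) lies in the
  image of some \(e\).
\end{proof}

\subsection{Models in sheaves}
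Let \(i:\tT\to\tT^*\) be an expansion, and \(j:\tT\to\tS\) a theory over \(\tT\).
A \emph{sheaf model} of \(\tT^*\) in \(\tS\) is an exact functor \(s\) from
\(\Df(\tT^*)\) to sheaves of sets on \(\Df(\tS)\), extending \(j\). It induces a
geometric functor \(s^*:\Sh(\tT^*)\to\Sh(\tS)\) with \(s^*i^*\simeq j^*\). A map
of sheaf models is a natural transformation which is the identity on \(\tT\). It
induces a natural transformation of the geometric functors.

\begin{lemma}\label{lem:homotopy}
  Suppose that \(\tT^*\) has a sheaf model \(s\) in \(\tT\), and that among sheaf
  models in \(\tT^*\), the tautological one is joined to \(i^*s\) by a zigzag of
  maps. Then \(i^*\) is an equivalence from \(\Sh(\tT)\) to the full subcategory
  of rigid sheaves in \(\Sh(\tT^*)\).
\end{lemma}
\begin{proof}
  On each stalk, a map of sheaf models is an elementary embedding which is the
  identity on the sorts of \(\tT\). The induced transformation is therefore
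  invertible at rigid sheaves. So the zigzag gives \(i^*s^*\simeq\id\) on rigid
  sheaves, and we also have \(s^*i^*\simeq\id\).
\end{proof}

\begin{remark}\label{rmk:sheafmodels}
  Take all formulas of \(\tT\), and inequality on the new sorts, as atomic.
  Suppose that in this language the axioms of \(\tT^*\) are implications between
  positive existential formulas, and that every homomorphism of models is
  elementary. Then every formula is equivalent to a positive existential one, by
  the homomorphism preservation theorem. Hence sheaves on \(\Df(\tT^*)\) form the
  classifying topos of these axioms (\cite{MR}). Sheaf models are then just
  structures in sheaves, extending \(j\), whose stalks are models, and their maps
  are the homomorphisms over \(\tT\). By Proposition~\ref{prp:types} this applies
  to \(\tT_G\), and also to its expansions by constants used below.
\end{remark}

Call a sheaf of sets \emph{locally definable} if it is a disjoint union of a
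family of definable sets. Such sheaves are closed under finite limits, and their
diagonals have complements, which interpret inequality. Constant sheaves are
locally definable.

\begin{construction}\label{con:R}
  Let \(V\to W\to G\) be maps of locally definable simplicial sets, such that on
  stalks \(W\) is contractible and \(W\to G\) is a fibration. Let \(N\) be a
  locally definable set with infinite stalks. Starting with \(R=V\), for
  \(k=0,1,\dots\) attach to \(R\) the sheaf
  \[
    N\x(\der_kR\x_{\der_kW}W_k).
  \]
  We obtain a factorisation \(V\subseteq R_W(V)\to W\). On stalks, every lifting
  problem for \(\der\Delta^k\subseteq\Delta^k\) against \(R_W(V)\to W\) has
  infinitely many solutions. In particular this map is a trivial fibration, so any
  two solutions are twins. Therefore \(R_W(V)\to G\) is a sheaf model of
  \(\tT_G\). It is definable if \(V\), \(W\) and \(N\) are. The construction is
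  functorial in \(V\to W\), and takes compatible pairs of injections to
  injections.

  Now suppose we are only given \(V\to G\), with \(V\) locally definable and
  stalkwise weakly contractible. Glue in a solution to each horn lifting problem,
  and repeat this countably many times. This is the small object argument, and it
  gives \(V\subseteq W(V)\to G\) as above. We put \(R(V)=R_{W(V)}(V)\), with \(N\)
  the constant sheaf \(\mathbb{N}\). The functor \(R\) preserves injections and
  comes with a natural injection \(V\to R(V)\). It commutes with interpretations,
  being built from finite limits and colimits.
\end{construction}

Let \(L\) be a weakly contractible simplicial set, possibly infinite, and let
\(g:L\to G\) be a simplicial map whose values are definable elements of \(\tT\).
We write \(\tT_{G,g}\) for the expansion of \(\tT_G\) by constants naming an
embedding \(L\to U\) that lifts \(g\).

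\begin{prop}\label{prp:acyclic}
  The functor \(\Sh(\tT)\to\Sh(\tT_{G,g})\) is fully faithful, and its essential
  image consists of the rigid sheaves.
\end{prop}
\begin{proof}
  View \(L\) as a constant sheaf. Then \(L\to R(L)\) is a sheaf model of
  \(\tT_{G,g}\) in \(\tT\). In \(\tT_{G,g}\), the named embedding \(L\to U\) gives
  injections
  \[
    U\longrightarrow R(U)\longleftarrow R(L),
  \]
  under \(L\) and over \(G\). By Remark~\ref{rmk:sheafmodels} these are maps of
  sheaf models, so Lemma~\ref{lem:homotopy} applies.
\end{proof}

\subsection{The groupoid of the generic cover}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
  Let \(1\le n\le\infty\), let \(G\) be a definable \(n\)-groupoid in a theory
  \(\tT\), and let \(x\in G\pp{\tT_G}\) be the generic point.
  \begin{enumerate}
    \item\label{m:stable} The expansion \(\tT_G\) is \(\infty\)-stable. In
      particular, \(\tT\) is stably embedded in it.
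    \item\label{m:local} The functor \(x^*:\Sh(\tT)_{/G}\to\Sh(\tT_G)\) is fully
      faithful, and its essential image consists of the rigid sheaves. A definable
      groupoid of \(\tT_G\) is internal if and only if it is rigid, and \(x^*\)
      restricts to an equivalence
      \[
        \Loc_n(G)\simeq\Gamma_n(\tT_G).
      \]
    \item\label{m:lax} For every theory \(\tS\) over \(\tT\), there is a natural
      equivalence \(I^n(\tS)\simeq G\pp{\tS}\). In particular,
      \(I^n(\tT_M)\simeq G(M)\) for every model \(M\) of \(\tT\).
    \item\label{m:strict} If \(\tS\) has an infinite definable set, then
      \(|I(\tS)|\to I^n(\tS)\) is an equivalence.
  \end{enumerate}
\end{theorem}

The hypothesis in~\eqref{m:strict} is needed for interpretations to exist at all,
since \(U_0\) is infinite.

\begin{proof}
  \eqref{m:stable} Let \(M^*\) be a model of \(\tT_G\), let \(L=U(M^*)\), and let
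  \(g:L\to G(M)\) be its structure map. By Proposition~\ref{prp:types},
  \((\tT_G)_{M^*}=(\tT_M)_{G,g}\). Now apply Proposition~\ref{prp:acyclic} to
  \(\tT_M\).

  \eqref{m:local} Let \(U^\circ_k\subseteq U_k\) be the definable set of simplices
  with distinct vertices. These are the embeddings \(\Delta^k\to U\), and they
  form a semi-simplicial set \(U^\circ\). In any model, \(U^\circ\) is weakly
  contractible: the inclusion of a finite semi-simplicial subset extends to its
  cone, by choosing a new vertex and applying axiom~\eqref{a:contr}. So the
  colimit of \(U^\circ\) is \(1\), and \(x\) is the colimit of the maps
  \(U^\circ_k\to G_k\). By Fact~\ref{fact}(\ref{f:descent}), \(x^*\) is the limit
  over \(k\) of the pullback functors
  \begin{equation}\label{eq:level}
    \Sh(\tT)_{/G_k}\longrightarrow\Sh(\tT_G)_{/U^\circ_k}.
  \end{equation}
  The theory \((\tT_G)_{U^\circ_k}\) is \((\tT_{G_k})_{G,g}\), where
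  \(g:\Delta^k\to G\) is the simplex named in \(\tT_{G_k}\). By
  Proposition~\ref{prp:acyclic}, the functor~\eqref{eq:level} is fully faithful,
  with the rigid sheaves as essential image. Hence \(x^*\) is fully faithful, and
  \(X\) is in its essential image exactly when every \(X\x U^\circ_k\) is rigid as
  a sheaf on \((\tT_G)_{U^\circ_k}\). As \(U^\circ_k\) is non-empty, this means
  that \(X\) is rigid.

  If \(F\to G\) is definable, then \(x^*F\) is definable by Lemma~\ref{lem:span}.
  Over a model, a vertex \(u\) of \(U\) identifies \(x\) with \(f(u)\), and hence
  \(x^*F\) with the fibre of \(F\) over \(f(u)\). So \(x^*F\) is internal.
  Internal groupoids are rigid. Finally, if \(X\) is definable and rigid, then
  \(X\simeq x^*F\), and \(F\) is definable by
  Corollary~\ref{cor:definable}(\ref{c:reflect}). Since \(x^*\) is conservative
  and preserves finite limits, \(X\) is \((n-1)\)-truncated if and only if
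  \(F\to G\) is.

  \eqref{m:lax} The equivalence in~\eqref{m:local} is compatible with the functors
  from \(\D_{<n}(\tT)\), and it preserves and reflects covers. So the claim is
  Proposition~\ref{prp:yoneda} with \(\cY=\Sh(\tS)\), once we note that each
  functor \(y^*\) takes \(\Loc_n(G)\) into \(\D(\tS)\). The case of a model follows
  from Proposition~\ref{prp:points}.

  \eqref{m:strict} By Proposition~\ref{prp:types}, \(I(\tS)\) is the category of
  \(\tS\)-definable maps \(U\to G\) satisfying the axioms, with definable
  injections over \(G\) as morphisms. We thus have inclusions
  \[
    I(\tS)\subseteq\Fib(\tS,G)\subseteq\Cyc(\tS,G),
  \]
  where \(\Fib(\tS,G)\) is the full subcategory of fibrations. An interpretation
  \(\w\) satisfies \(\w^*x^*\simeq\w(x)^*\), and \(\w(x)\) is the point given by
  the cocycle \(\w(U)\to G\). So under~\eqref{m:lax} and
  Proposition~\ref{prp:points}, the map \(|I(\tS)|\to I^n(\tS)\) is the one
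  induced by these inclusions.

  The second inclusion is a homotopy equivalence, because every cocycle \(W\) maps
  naturally to the fibration \(W\x_GG^{\Delta^1}\to G\). For the first, by
  Quillen's Theorem~A (\cite{quillen}), it suffices to show that the comma
  category \(I(\tS)_{/W}\) is contractible for each \(W\in\Fib(\tS,G)\). Apply
  Construction~\ref{con:R} with \(N\) an infinite definable set. Then \(R_W\) is
  an endofunctor of \(I(\tS)_{/W}\), and the natural injections
  \[
    U\longrightarrow R_W(U)\longleftarrow R_W(\emptyset)
  \]
  join the identity functor to a constant one.
\end{proof}

\begin{cor}
  For definable groupoids \(G\) and \(H\) of \(\tT\), the category of
  interpretations of \(\tT_H\) in \(\tT_G\) over \(\tT\) has classifying space
  \(\Map_{\D(\tT)}(G,H)\). If \(\tT_G\) and \(\tT_H\) are bi-interpretable over
  \(\tT\), then \(G\simeq H\).
\end{cor}
\begin{proof}
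  The classifying space is \(H\pp{\tT_G}\), by~\eqref{m:lax}
  and~\eqref{m:strict}. By~\eqref{m:local}, this is the space of sections of
  \(G\x H\to G\). In particular, \(G\) corepresents the functor
  \(H\mapsto H\pp{\tT_G}\), which depends on \(\tT_G\) only up to
  bi-interpretation over \(\tT\).
\end{proof}

\begin{remark}
  The relation to analysability is raised in~\cite[\S3.4.4]{K}. In \(\tT_G\),
  every analysable definable set is already internal. Indeed, if
  \(Z_r\to\dots\to Z_0=1\) are definable maps with internal fibres, then each
  \(Z_m\) is rigid, by induction on \(m\), and~\eqref{m:local} applies. Such a set
  is a local system of sets, so it sees only the fundamental groupoid of \(G\).
\end{remark}

\begin{example}
  It is asked in~\cite{CCY} which homotopy types are classifying spaces of
  categories of models. Consider a connected space all of whose homotopy groups
  are finite. Its minimal Kan complex \(G\) is finite in each degree, so it is
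  definable in the theory \(\tT\) of a point. The back-and-forth of
  Proposition~\ref{prp:types} shows that \(\tT_G\) is complete and
  \(\aleph_0\)-categorical. Let \(\tS\) be the theory of \(\mathbb{N}\) with all
  relations named. Then \(I(\tS)\) is equivalent to the category of countable
  models of \(\tT_G\) and elementary embeddings, and \(G\pp{\tS}\simeq G\) by
  Proposition~\ref{prp:points}. So this category of models has the given homotopy
  type.
\end{example}

\section{Recovering a definable groupoid}\label{sec:converse}

\subsection{Framed covers}
In a classical internal cover, the parameter that witnesses internality can be
taken from an internal set \(P\). Naming it has the same effect as naming its type
over \(\tT\), which is an element of a definable set \(Y\) of \(\tT\)
(see~\cite[\S2.2]{K}). We use this as the definition in higher dimensions.

\begin{defn}
  An \emph{\(n\)-frame} for an expansion \(\tT^*\) of \(\tT\) is a non-empty
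  \(P\in\D_{<n}(\tT^*)\), with a map \(p:P\to Y\) to a definable set of \(\tT\),
  such that the pullback functor
  \[
    p^*:\D_{<n}(\tT)_{/Y}\to\D_{<n}(\tT^*)_{/P}
  \]
  is fully faithful and has the projection \(P\x P\to P\) in its essential image.
  A groupoid \(X\in\D_{<n}(\tT^*)\) is \emph{admissible} if \(X\x P\to P\) is in
  this essential image. We write \(\Gamma_P\) for the full subcategory of
  admissible groupoids. A \emph{framed \(n\)-internal cover} is an expansion in
  which \(\tT\) is stably embedded, together with an \(n\)-frame.
\end{defn}

\begin{example}\label{ex:frame}
  For an \(n\)-groupoid \(G\), the theory \(\tT_G\) has the frame
  \(P=x^*G_0\to G_0\). Indeed, \(p^*\) is obtained from the fully faithful functor
  \(x^*\) by passing to slices, and \(P\x P=x^*(G_0\x_GG_0)\). Every internal
  \((n-1)\)-groupoid \(x^*F\) is admissible, as \(x^*F\x P=x^*(F\x_GG_0)\).
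  Conversely, if \(X\) is admissible, then \(X\x P\) is rigid. As \(P\) is rigid
  and non-empty, \(X\) is rigid too. So \(\Gamma_P=\Gamma_n(\tT_G)\).
\end{example}

\begin{theorem}\label{thm:framed}
  Let \((\tT^*,P)\) be a framed \(n\)-internal cover of \(\tT\). There are a
  definable \(n\)-groupoid \(G\) in \(\tT\) and a point \(y\in G\pp{\tT^*}\) such
  that \(y^*\) is an equivalence \(\Loc_n(G)\simeq\Gamma_P\). For every \(\tS\)
  over \(\tT\), the space of lax interpretations of \(\Gamma_P\) in \(\tS\) is
  \(G\pp{\tS}\). If \(\tT^*\) has an infinite definable set, some interpretation
  \(\tT_G\to\tT^*\) over \(\tT\) induces an equivalence
  \(\Gamma_n(\tT_G)\simeq\Gamma_P\).
\end{theorem}
\begin{proof}
  The essential image of \(p^*\) is closed under finite limits, and hence so is
  \(\Gamma_P\). Let \(\cC\) be the full subcategory of admissible groupoids that
  have a map to \(P\). It contains \(P^{k+1}\) for all \(k\ge0\).

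  Let \(Z\in\cC\), and choose any map \(Z\to P\). As an object over \(P\), it is
  the pullback of \(Z\x P\to P\x P\) along the diagonal. So \(Z\simeq P\x_YLZ\)
  for some \(LZ\in\D_{<n}(\tT)_{/Y}\). For \(H\in\D_{<n}(\tT)\), full faithfulness
  gives
  \[
    \Map(Z,H)=\Map_{/P}(Z,P\x H)=\Map_{/Y}(LZ,Y\x H)=\Map(LZ,H).
  \]
  Thus \(Z\to LZ\) is the universal map to an object of \(\D_{<n}(\tT)\). In
  particular, it is independent of the chosen map to \(P\) and is functorial on
  \(\cC\), and \(LP=Y\). A diagram in \(\cC\) with a final vertex can be regarded
  as a diagram over \(P\). It follows that \(L\) preserves pullbacks, and that
  \(Z\simeq Z'\x_{LZ'}LZ\) for every map \(Z\to Z'\) in \(\cC\).

  Apply \(L\) to the \v{C}ech nerve of \(P\to1\). We obtain a groupoid object
  \(H_k=L(P^{k+1})\) of \(\Sh(\tT)\) with \(H_0=Y\). Let \(G\) be its colimit.
  Then \(Y\x_GY=H_1\) lies in \(\D_{<n}(\tT)\). So \(G\) is \(n\)-truncated, and
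  it is definable by Corollary~\ref{cor:definable}(\ref{c:quotient}). The maps
  \(P^{k+1}\to H_k\) form a cartesian transformation. Since \(P\) is non-empty,
  their colimit is a point \(y\in G\pp{\tT^*}\).

  By descent and Corollary~\ref{cor:definable}(\ref{c:reflect}), \(\Loc_n(G)\) is
  the limit of the categories \(\D_{<n}(\tT)_{/H_k}\), and \(y^*\) is the limit of
  the functors
  \[
    \D_{<n}(\tT)_{/H_k}\to\Sh(\tT^*)_{/P^{k+1}}.
  \]
  Each of these is obtained from \(p^*\) by passing to slices. It is therefore
  fully faithful, and an object is in its essential image exactly when, viewed
  over \(P\), it is in that of \(p^*\). Hence \(y^*\) is fully faithful on
  \(\Loc_n(G)\), with essential image \(\Gamma_P\).

  This equivalence preserves finite covers. It also reflects them, since the union
  of the images of finitely many maps in \(\Loc_n(G)\) is again in \(\Loc_n(G)\).
  The second claim now follows from Proposition~\ref{prp:yoneda}. For the last
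  one, Theorem~\ref{thm:main} provides an interpretation taking \(x\) to \(y\).
\end{proof}

Define a morphism from a framed cover \((\tT_1,P_1)\) to another \((\tT_2,P_2)\)
to be a lax interpretation of \(\Gamma_{P_1}\) in \(\tT_2\) with values in
\(\Gamma_{P_2}\).

\begin{cor}\label{cor:equiv}
  For \(1\le n\le\infty\), the \(\infty\)-category of framed \(n\)-internal covers
  of \(\tT\) is equivalent to the opposite of the \(\infty\)-category of definable
  \(n\)-groupoids of \(\tT\). The groupoid \(G\) corresponds to \(\tT_G\).
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:framed} and Example~\ref{ex:frame}, the categories
  \(\Gamma_P\) are exactly the categories \(\Loc_n(G)\), compatibly with finite
  covers and with the functors from \(\D_{<n}(\tT)\). Apply
  Proposition~\ref{prp:yoneda} with \(\cY=\Sh(\tT)_{/G'}\). It shows that pullback
  identifies \(\Map(G',G)\) with the space of exact functors
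  \(\Loc_n(G)\to\Loc_n(G')\) under \(\D_{<n}(\tT)\).
\end{proof}

\subsection{Covers without a frame}
In general, we still obtain a groupoid given by definable generators and
relations.

\begin{prop}\label{prp:presented}
  Let \(n<\infty\), let \(i:\tT\to\tT^*\) be an \(n\)-stable expansion, and let
  \(X\in\Gamma_n(\tT^*)\). There are a definable simplicial set \(H\) in \(\tT\),
  a point \(y:1\to i^*|H|\), and a map \(F\to|H|\) in \(\Sh(\tT)\) with
  \(F\x_{|H|}H_0\in\D_{<n}(\tT)\), such that \(X\simeq y^*F\).
\end{prop}
\begin{proof}
  Let \(\cU_\tT\) assign to a definable set \(Y\) the space of objects of
  \(\D_{<n}(\tT_Y)\). This is an \(n\)-truncated sheaf, by descent and
  Corollary~\ref{cor:definable}(\ref{c:reflect}). It carries a universal family
  \(E\to\cU_\tT\).

  We claim that its stalk at \(M\) is the space of objects of
  \(\D_{<n}(\tT_M)\). In other words, we claim that \(\D_{<n}(\tT_M)\) is the
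  filtered colimit of the \(\D_{<n}(\tT_Y)\), over definable sets \(Y\) with an
  \(M\)-point. Objects of \(\D_{<n}\) are presented by \(n\)-coskeletal definable
  Kan complexes. These are given by finitely many formulas, subject to finitely
  many conditions, so every object comes from some \(Y\). Mapping spaces, and
  their iterated path spaces, are spaces of sections of maps \(B\to C\) in
  \(\D_{<n}\). So for full faithfulness it suffices that every section over
  \(\tT_M\) comes from some \(Y\). Represent \(B\to C\) by a map of
  \(n\)-coskeletal definable Kan complexes. By Lemma~\ref{lem:span}, a section is
  given by another such map \(W\to B\), with \(W\to C\) a weak equivalence. This
  is again a first-order condition on finitely many parameters, which proves the
  claim.

  The same holds for \(\tT^*\). So by \(n\)-stability, the map
  \(i^*\cU_\tT\to\cU_{\tT^*}\) classifying \(i^*E\) is a monomorphism. Since \(X\)
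  is internal, the point of \(\cU_{\tT^*}\) classifying it lies in the image on
  every stalk. It therefore lifts to a point \(y\) of \(i^*\cU_\tT\), with
  \(X\simeq y^*E\).

  Present \(\cU_\tT\) by a locally definable, stalkwise Kan simplicial set \(K\).
  One is obtained from any stalkwise Kan presentation by attaching, in each
  degree, a locally definable cover of the sheaf of lifting problems. As
  \(\cU_\tT\) is \(n\)-truncated, we may replace \(K\) by its
  \((n+1)\)-coskeleton. By Lemma~\ref{lem:span}, \(y\) is represented by a map
  \(W\to i^*K\) with \(W\) definable and contractible. In degrees at most \(n+1\),
  its image meets finitely many summands of \(K\). These generate a definable
  \((n+1)\)-truncated simplicial subset, and we let \(H\subseteq K\) be its
  coskeleton. Then \(y\) factors through \(i^*|H|\), and we take for \(F\) the
  pullback of \(E\).
\end{proof}

The next result shows that \(H\) cannot always be made a Kan complex.

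\begin{theorem}\label{thm:counter}
  Let \(\tT\) be the theory of a non-trivial divisible ordered abelian group
  \(A\). Let \(\tT^*\) add a new sort \(C\), carrying a dense cyclic order and no
  other structure. Then \(\tT^*\) is \(\infty\)-stable, and has an interpretation
  in \(\tT\) over \(\tT\). It has an internal \(1\)-groupoid \(X\) which is not
  equivalent to \(y^*F\) for any map \(F\to G\) in \(\D(\tT)\) and any
  \(y\in G\pp{\tT^*}\). In particular, \(X\) is not admissible for any frame.
\end{theorem}
\begin{proof}
  The order of \(A\) induces a dense cyclic order, and this gives the
  interpretation. Both sorts eliminate quantifiers, so
  Remark~\ref{rmk:sheafmodels} applies to \(\tT^*_{M^*}\). The constant sheaf
  \(C(M^*)\) is a sheaf model of \(\tT^*_{M^*}\) in \(\tT_M\), and it embeds in
  the tautological model. By Lemma~\ref{lem:homotopy}, the expansion is
  \(\infty\)-stable.

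  \emph{The groupoid.} For \(o\in C\), let \(<_o\) be the linear order on \(C\)
  that induces the cyclic order and has least element \(o\). Put
  \(\beta_o(a,b)=1\) if \(b<_oa\), and \(\beta_o(a,b)=0\) otherwise. If \(\chi\)
  is the characteristic function of the arc \([o,o')\), then
  \(\beta_{o'}(a,b)-\beta_o(a,b)=\chi(a)-\chi(b)\). Hence the Euler cocycle
  \[
    \epsilon(a,b,c)=\beta_o(a,b)+\beta_o(b,c)-\beta_o(a,c)\in\{0,1\}
  \]
  does not depend on \(o\), and is definable without parameters.

  The set of objects of \(X\) is \(C\x A\). The morphisms from \((a,v)\) to
  \((b,v)\) are the elements of \(A\), and there are none between objects with
  different second coordinates. The composite of \(t:(a,v)\to(b,v)\) and
  \(t':(b,v)\to(c,v)\) is \(t+t'+\epsilon(a,b,c)v\). Over \(o\), the substitution
  \(t\mapsto t+\beta_o(a,b)v\) turns composition into addition. So over \(o\),
  \(X\) is equivalent to the product of the set \(A\) and the nerve of the group
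  \(A\). In particular, \(X\) is internal.

  \emph{A sphere of models.} Fix a model \(M\) of \(\tT\), and disjoint copies
  \(Q_0,Q_1,Q_2\) of the ordered set \(\mathbb{Q}\). For a non-empty word \(w\) in
  distinct letters from \(\{0,1,2\}\), let \(C_w\) be the corresponding
  concatenation, with its cyclic order. It depends on \(w\) only up to rotation,
  so we get eight dense cyclic orders
  \[
    C_0,\ C_1,\ C_2,\qquad C_{01},\ C_{12},\ C_{20},\qquad C_{012},\ C_{021}.
  \]
  Order them by inclusion of substructures. The first six form a hexagon, and each
  of the last two is a cone on it. So the classifying space \(\Sigma\) of this
  poset is a \(2\)-sphere. The inclusions \((M,C_w)\subseteq(M,C_{w'})\) are
  elementary, and induce equivalences between the groupoids \(X(M,C_w)\). These
  groupoids are therefore the fibres of a fibration over \(\Sigma\).

  We compute its connecting map at an object \((a_0,v)\), where \(a_m\in Q_m\) are
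  fixed. The morphisms \(0:(a_m,v)\to(a_{m+1},v)\), with indices modulo \(3\),
  lift the hexagon to a loop. Their composite is the automorphism
  \[
    \bigl(\beta_o(a_0,a_1)+\beta_o(a_1,a_2)+\beta_o(a_2,a_0)\bigr)v .
  \]
  This equals \(v\) in \(X(M,C_{012})\) and \(2v\) in \(X(M,C_{021})\). These are
  the two elements obtained by deforming the loop into the fibre across the two
  hemispheres. So, for a suitable orientation, the connecting map takes the class
  of \(\Sigma\) to their difference \(v\).

  \emph{The contradiction.} Suppose \(X\simeq y^*F\). We may assume that
  \(F\to G\) is a definable Kan fibration. Taking stalks of \(y\) at the eight
  models gives a map \(\Sigma\to G(M)\), along which \(F(M)\to G(M)\) pulls back
  to the fibration above. Over the model \(M^*=(M,C_0)\), the point \(y\) is
  equivalent to a vertex \(g\) of \(G(M)\), by Proposition~\ref{prp:points}. So by
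  Lemma~\ref{lem:span}, \(X\) is joined to the fibre \(F_g\) by a span of
  \(M^*\)-definable weak equivalences.

  The connecting maps \(\pi_2(G,g)\to\pi_1(F_g,z)\) are definable uniformly in the
  vertex \(z\), and are compatible with change of base point in \(F_g\).
  Transporting them to the objects \((a_0,v)\) of \(X\), we obtain an
  \(M^*\)-definable map
  \[
    \delta:\pi_2(G,g)\x A\to A,
  \]
  additive in the first variable. By stable embeddedness, it is definable in
  \(M\). If \(\lambda\in\pi_2(G(M),g)\) is the class of \(\Sigma\), naturality of
  the connecting map gives \(\delta(\lambda,v)=v\) for all \(v\in A(M)\). Hence
  \(\delta(m\lambda,v)=mv\) for all integers \(m\). But by quantifier elimination
  in \(\tT\), the functions in one definable family are piecewise affine with
  slopes in a fixed finite set. This is a contradiction.
\end{proof}

By Remark~\ref{rmk:autostable}, the interpretation in this example is
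\(2\)-stable on all internal \(1\)-groupoids. Thus the existence of such an
interpretation, which is the condition defining \(2\)-internal covers
in~\cite[Definition~3.1.5]{K}, does not suffice to make the internal groupoids
local systems on a definable groupoid. The sketch in~\cite[\S3.3.10]{K} uses a
definable, admissible groupoid of trivialisations, and a frame is a precise form
of that assumption.

\subsection{Questions}
Two problems remain that we have not been able to settle.

\subsubsection{Stable theories}
The cover in Theorem~\ref{thm:counter} has the order property. Suppose instead
that \(\tT^*\) is a stable theory, in the sense of classification theory. Can the
simplicial set in Proposition~\ref{prp:presented} then be taken to be Kan? A
positive answer would seem to require a group chunk theorem in higher dimensions.

\subsubsection{Presented groupoids}
For which definable simplicial sets \(H\) is there an \(\infty\)-stable expansion
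whose rigid sheaves are exactly the sheaves over \(|H|\)? By
Theorem~\ref{thm:main}, the Kan condition is sufficient.

\end{document}
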